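\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\mbf}{\mathbf}
\newcommand{\mbb}{\mathbb}
\newcommand{\Ud}{\dot{\mbf U}}
\newcommand{\UA}{{}_{\mbb A}\dot{\mbf U}}
\newcommand{\Bd}{\dot{\mbf B}}
\newcommand{\G}{\mbf G}
\newcommand{\Q}{\bar{\mbb Q}}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathscr M}
\newcommand{\DD}{\mathscr D}
\newcommand{\II}{\mathscr I}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\LL}{\mathscr L}
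\newcommand{\BB}{\mathscr B}
\newcommand{\sI}{\mathsf I}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\hE}{\hat{\mathsf E}}
\newcommand{\hF}{\hat{\mathsf F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sing}{\mathrm{SS}}

\title[Convolution before localization]{A short proof of Li's geometric realization of modified quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modified quantum algebra, canonical basis, framed representation variety, Verdier quotient, convolution}
\subjclass{17B37; 14F43}

\begin{document}

\begin{abstract}
Li's realization of the modified quantum algebra of symmetric type on double framed representation varieties is reproved by convolving before localizing, with no adjoint of the localization functor and no geometric verification of the Serre relations.
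\end{abstract}

\maketitle

\section{Introduction}

Write $\Ud$ for the modified quantum algebra of a symmetric Cartan datum, $\UA$ for its integral form, and $\Bd$ for its canonical basis. In type $\mbf A$, Beilinson, Lusztig and MacPherson \cite{BLM90} obtained $\Ud$ from convolution on pairs of partial flags. Li \cite{Li} treated all symmetric types by using pairs of framed quiver representations and passing, as Zheng \cite{Zheng08} had done for modules, to a quotient $\DD=\D/\N$ of the equivariant derived category. He defined objects $\II_\mu$, $\EE^{(n)}_{\mu,\mu-n\alpha_i}$, $\FF^{(n)}_{\mu,\mu+n\alpha_i}$ of $\DD$, which we call the generators, and the category $\M_d$ of finite sums of shifts of their products. We give a short proof of his main theorem.

\begin{thm}[{\cite[Theorem 1.1]{Li}}]
\label{all}
\begin{enumerate}
\item The generators lie in a full subcategory $\A$ of $\DD$ with an associative convolution product. In particular, $\M_d$ has such a product.
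\item The Fourier--Deligne transforms identify these categories, products and generators for different orientations.
\item The objects of $\M_d$ are bounded, and the defining relations of $\UA$ hold for the generators as isomorphisms.
\item The generators define a surjective algebra homomorphism $\Psi_d$ from $\UA$ to the Grothendieck group $\LL_d$ of $\M_d$.
\item The generators act on Zheng's categories by Zheng's functors. In type $\mbf A$ with the framing at an end vertex, the categories, product and generators are those of \cite{BLM90}.
\item If all $\II_\mu$ are semisimple, then so are all objects of $\M_d$.
\item In the type $\mbf A$ setting of {\rm (5)}, $\Psi_d$ sends each element of $\Bd$ to zero or to a shifted simple perverse sheaf, and every simple perverse sheaf is reached.
\item In that setting, a bounded complex lies in $\N$ if and only if its singular support misses Nakajima's stable locus. Thus the simple perverse sheaves in {\rm (7)} are exactly the simple microlocal ones.
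\end{enumerate}
\end{thm}

In \cite{Li}, each sheaf operation is carried over to $\DD$ through a left adjoint of the localization functor, and its properties are then established again there. We stay in $\D$, where associativity is standard and a change of orientation is a conjugation. The subcategory $\N$ is generated by a right ideal and a left ideal for convolution, and the product descends on the complexes that preserve both ideals. One distinguished triangle shows that the generators have representatives of this kind. Remark \ref{comparison} compares the two definitions. It also shows that $\N$ need not be a tensor ideal, so that the definition in \cite{Li} requires a small adjustment.

The second simplification comes from the Krull--Schmidt property of the bounded part of $\DD$. It makes $\LL_d$ torsion free, which is needed to pass from $\Ud$ to $\UA$ in (4). It also turns equalities in $\LL_d$ into isomorphisms, so the Serre relations follow from $\mathfrak{sl}_2$-theory. Finally, in type $\mbf A$, linear algebra replaces the resolutions of orbit closures and the Auslander--Reiten theory used in \cite{Li}.

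Several ideas are borrowed. The stability of $\N$ under the Chevalley functors is a statement of Zheng \cite{Zheng08}, proved again by Fang, Lan and Xiao \cite{FLX23} through an extension of Lusztig's key lemma. Our triangle is a version, for kernels, of their exact sequence relating $E_i$ to Lusztig's two restriction functors \cite[Theorem 1.2]{FLX23}. The Grassmannian computation in Lemma \ref{commutator} is essentially that of \cite{Zheng08} and \cite{Li}. That integrability implies the Serre relations is \cite[Proposition B.1]{KMPY96}. Webster \cite{W12} has a parallel construction on quantized quiver varieties, which uses the relations of Zheng and Li as an input. No lemma of these papers is assumed below. Item (7) is reduced, exactly as in \cite{Li}, to the earlier theorem on flag varieties of \cite{BLM90} and \cite{SV00}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary}

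\subsection{Modified quantum algebra}

Let $(I,\cdot)$ be a symmetric Cartan datum and $\Gamma$ its graph, which has $-i\cdot j$ edges between $i\ne j$ and no loops. An oriented edge $h\in H$ goes from $h'$ to $h''$ and has opposite $\bar h$. Fix a root datum with weight lattice $\mbf X$, roots $\alpha_i$ and coroots $\check\alpha_i$. Put $\mbb A=\mbb Z[v,v^{-1}]$ and $[[s]]=(v^s-v^{-s})/(v-v^{-1})$.

The $\mbb Q(v)$-algebra $\Ud$ of \cite{Lusztig93} is generated by orthogonal idempotents $1_\mu$ ($\mu\in\mbf X$) and elements $E_i1_\mu=1_{\mu+\alpha_i}E_i$ and $F_i1_\mu=1_{\mu-\alpha_i}F_i$, subject to
\begin{align}
&(E_iF_j-F_jE_i)1_\mu=\delta_{ij}[[(\check\alpha_i,\mu)]]1_\mu, \label{U-comm}\\
&\sum_{s=0}^{m}(-1)^sE_i^{(m-s)}E_jE_i^{(s)}1_\mu=0=\sum_{s=0}^{m}(-1)^sF_i^{(m-s)}F_jF_i^{(s)}1_\mu . \label{U-Serre}
\end{align}
In (\ref{U-Serre}), $i\neq j$ and $m=1-i\cdot j$, and the divided powers are $E_i^{(n)}=E_i^n/([[1]]\cdots[[n]])$ and likewise $F_i^{(n)}$. The $\mbb A$-algebra $\UA$ is generated by the $E_i^{(n)}1_\mu$ and $F_i^{(n)}1_\mu$, $n\geq0$.

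Fix a dominant weight $\lambda$ and put $d_i=(\check\alpha_i,\lambda)$. To $\nu\in\mbb N[I]$ we attach the weight $\mu=\lambda-\sum\nu_i\alpha_i$. The notation of \cite{Li} presupposes that $\mu$ determines $\nu$, so we take the $\alpha_i$ linearly independent.

\subsection{Sheaves}

We work with quotient stacks of finite type over $k=\bar{\mbb F}_p$ and constructible $\Q_l$-complexes on them, ignoring Tate twists. The functors $f^*$, $f_!$ and $\otimes$ are defined on bounded above complexes and satisfy base change and the projection formula \cite{LO08, LZ}. The \emph{constituents} of a complex are the composition factors of its perverse cohomology sheaves. We use the following standard facts.

\begin{itemize}
\item[(F)] The Fourier--Deligne transform on a vector bundle is a perverse $t$-exact equivalence. It commutes with $f^*$ and $f_!$ for a change of base $f$, and its square is the pull-back by $-1$. For a subbundle $S$, it sends $\Q_{l,S}$ to $\Q_{l,S^\perp}[\mathrm{rk}\,S^\perp-\mathrm{rk}\,S]$, and it sends any complex pulled back from the quotient by $S$ to one supported on $S^\perp$. See \cite{L87} and \cite[III]{KW01}.

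\item[(P)] Say that a bounded complex has \emph{pure type} if it is a summand of a finite sum of complexes that come from pure complexes over a finite field. Such a complex is semisimple. Pure type is preserved by smooth pull-back, projective push-forward, Fourier--Deligne transform, and intermediate extension of the simple summands. The constituents of a mixed complex have pure type. See \cite[\S5]{BBD82}, \cite[III]{KW01} and \cite{Sun12}.
\end{itemize}

\subsection{Quotient categories}

Let $\N$ be a thick subcategory of a triangulated category $\T$.

\begin{itemize}
\item[(V1)] If $\Hom(K,\N)=0$, then $\Hom_\T(K,L)=\Hom_{\T/\N}(K,L)$ for all $L$.

\item[(V2)] Let $\T'$ be a full triangulated subcategory. If every morphism from an object of $\N$ to an object of $\T'$ factors through an object of $\N\cap\T'$, then $\T'/(\N\cap\T')\to\T/\N$ is fully faithful.

\item[(V3)] Suppose that $\T$ has a bounded $t$-structure and that $\N$ is generated by a Serre subcategory of the heart. Then $\T/\N$ has a bounded $t$-structure whose heart is the Serre quotient, the quotient functor is $t$-exact, and idempotents split in $\T/\N$.
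\end{itemize}
See \cite[II.2.3]{Verdier96} for (V1) and (V2), and \cite[\S2]{AGH19} and \cite{LC07} for (V3).

\section{Convolution product}

\subsection{Framed representation variety}

Fix an $I$-graded space $D$ with $\dim D_i=d_i$, and an orientation $\Omega\subset H$. For an $I$-graded space $V$ of dimension $\nu$, put $G_V=\prod\GL(V_i)$ and
\[
\mbf E_\Omega(D,V)=\bigoplus_{h\in\Omega}\Hom(V_{h'},V_{h''})\oplus\bigoplus_{i\in I}\Hom(V_i,D_i),
\qquad
\fX_\nu=[(G_D\times G_V)\backslash\mbf E_\Omega(D,V)].
\]
Points are written $X=(x,q)$. A \emph{morphism} $\rho:X^1\to X^2$ is a graded linear map with $\rho x^1=x^2\rho$ and $q^1=q^2\rho$. We write $\fX$ for $\fX_\nu$ when $\nu$ is understood, and $\fX^\Omega$ to show the orientation.

\emph{All products of stacks are taken over $\fX_0=[G_D\backslash\mathrm{pt}]$.} Thus $\fX_{\nu^1}\times\fX_{\nu^2}$ is the quotient of the double framed variety $\mbf E_\Omega(D,V^1)\oplus\mbf E_\Omega(D,V^2)$ by $\G=G_D\times G_{V^1}\times G_{V^2}$. Let
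\[
\D=\bigoplus_{\nu^1,\nu^2}\D^-(\fX_{\nu^1}\times\fX_{\nu^2}),
\qquad
K\star L=p_{13!}(p_{12}^*K\otimes p_{23}^*L),
\]
where the product is zero unless the middle dimension vectors agree. We call the objects of $\D$ \emph{kernels} and usually write $KL$ for $K\star L$. This product is associative: by base change and the projection formula, both bracketings of $KLM$ equal $p_{14!}(p_{12}^*K\otimes p_{23}^*L\otimes p_{34}^*M)$. Exchanging the two factors gives a transposition with $(KL)^t=L^tK^t$.

For a stack $Z$ over $\fX\times\fX$, let $\langle Z\rangle$ be the $!$-image of its constant sheaf. By base change, $\langle Z\rangle\star-$ is pull-back followed by $!$-push-forward along $Z$, and
\[
\langle Z\rangle\langle Z'\rangle=\langle Z\times_\fX Z'\rangle .
\]
The diagonal gives the unit $\sI=\langle\fX\rangle$. A symbol such as $\sI$ stands for one kernel for each $\nu$, and a formula in such symbols is read with the dimension vector $\nu$ at its left end fixed.

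\subsection{Fourier--Deligne transform}

For a second orientation $\Omega'$, the stacks $\fX^\Omega$ and $\fX^{\Omega'}$ are vector bundles over $\fX^{\Omega\cap\Omega'}$, of rank $r$ say. They are dual under $u=\sum_{h\in\Omega\setminus\Omega'}\mathrm{tr}(x_hx_{\bar h})$. As in \cite{Li}, let $\Phi=\Phi_\Omega^{\Omega'}$ be the Fourier--Deligne transform of kernels for the pairing $-u(X^1)+u(X^2)$ and a fixed Artin--Schreier sheaf $\mathcal L_\chi$.

\begin{lem}
\label{conjugation}
There are natural isomorphisms $\Phi(KL)\simeq\Phi(K)\Phi(L)$ and $\Phi(\sI)\simeq\sI$.
\end{lem}

\begin{proof}
Let $\sL$ be the $!$-image of $u^*\mathcal L_\chi[r]$ under $\fX^{\Omega\cup\Omega'}\to\fX^\Omega\times\fX^{\Omega'}$. Define $\sL^-$ on $\fX^{\Omega'}\times\fX^\Omega$ in the same way from $-u$. By base change, $\Phi(K)=\sL^-K\sL$. To compute $\sL\sL^-$, one integrates $\mathcal L_\chi(u(x-x',y))[2r]$ over the fibre variable $y$. This gives the constant sheaf on $\{x=x'\}$, so $\sL\sL^-\simeq\sI$. Likewise $\sL^-\sL\simeq\sI$. Hence $\Phi$ is conjugation by an invertible kernel.
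\end{proof}

\subsection{Localization}

If $i$ is a source of $\Omega$, let $\fU_i\subset\fX$ be the open substack on which
\[
X(i)=(q_i,(x_h)_{h'=i}):V_i\to W:=D_i\oplus\bigoplus_{h\in H,\ h'=i}V_{h''}
\]
is injective, and put $\sP_i=\langle\fU_i\rangle$, with $\fU_i$ mapped diagonally. Then $\sP_iK$ and $K\sP_i$ are the extensions by zero of the restrictions of $K$ to $\fU_i\times\fX$ and to $\fX\times\fU_i$. For any other orientation, define $\sP_i$ by applying $\Phi$.

Up to isomorphism, the kernels $\sP_i$ are well defined, and they are preserved by every $\Phi$ and by transposition. Indeed, a transform between two orientations with source $i$ does not involve $X(i)$ and fixes $\sI$, so it fixes $\langle\fU_i\rangle$. Moreover, the transforms are transitive and commute with transposition, up to negating some of the $x_h$ in both factors at once. Such a sign change commutes with $\Phi$ and fixes $\langle\fU_i\rangle$.

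The closed complement of $\fU_i$ gives a distinguished triangle
\[
\sP_i\to\sI\to\sC_i\to,\qquad \sP_i\sC_i=\sC_i\sP_i=0 .
\]
Put
\[
\N_i^l=\{K\mid\sP_iK=0\},\qquad\N_i^r=\{K\mid K\sP_i=0\},\qquad\N_i=\{K\mid\sP_iK\sP_i=0\}.
\]
Let $\N^l$, $\N^r$ and $\N$ be the thick subcategories that these generate as $i$ varies. The localization of \cite{Li} is
\[
Q:\D\to\DD=\D/\N .
\]
The definitions give
\begin{equation}
\label{ideals}
\N^l\star\D\subset\N^l,\qquad\D\star\N^r\subset\N^r,\qquad\sC_i\in\N^l\cap\N^r .
\end{equation}
Consequently, for every kernel $K$,
\begin{equation}
\label{cones}
\sP_iK\to K\text{ has its cone in }\N^l,\qquad K\sP_i\to K\text{ has its cone in }\N^r .
\end{equation}
If $K\in\N_i$, then $K\sP_i\in\N_i^l$. So $\N$ is generated by $\N^l$ and $\N^r$.

Let $\D^b\subset\D$ consist of the bounded kernels, let $\N^b$ be the thick subcategory generated by the $\N_i\cap\D^b$, and put $\DD^b=\D^b/\N^b$.

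\begin{lem}
\label{KS}
The category $\DD^b$ is a full subcategory of $\DD$. It inherits the perverse $t$-structure and has the Krull--Schmidt property.
\end{lem}

\begin{proof}
Both $\Phi$ and restriction to an open substack are $t$-exact. So a kernel lies in $\N_i$ if and only if its constituents do, and $\N^b$ consists of the bounded kernels each of whose constituents lies in some $\N_i$. It follows that ${}^p\tau_{\geq n}N\in\N^b$ for all $N\in\N$ and all $n$, and that $\N^b=\N\cap\D^b$. A morphism from $N$ to a bounded kernel factors through such a truncation. Thus (V2) and (V3) apply.

The heart of $\DD^b$ has finite length and finite-dimensional Hom spaces, since both properties pass to Serre quotients. By induction on length, every object of $\DD^b$ is a finite sum of indecomposables. Let $K$ be indecomposable. The endomorphisms that vanish on all ${}^pH^n(K)$ form an ideal of finite codimension in $\End(K)$. This ideal is nilpotent by induction on the amplitude of $K$, because ${}^p\tau_{\leq n}f=0$ and ${}^p\tau_{>n}g=0$ imply $fg=0$. Idempotents lift modulo a nilpotent ideal and split in $\DD^b$. Hence $\End(K)$ is local.
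\end{proof}

\subsection{Convolution product}

The product $\star$ will descend on the following analogue of the idealizer in a ring.

\begin{Def}
A kernel $K$ is \emph{admissible} if $K\star\N^l\subset\N^l$ and $\N^r\star K\subset\N^r$. Let $\A$ be the full subcategory of $\DD$ formed by the admissible kernels. We identify it with its essential image.
\end{Def}

Admissible kernels are closed under $\star$, shifts, finite sums and summands, and $\sI$ is admissible. By (\ref{ideals}), convolution with an admissible kernel on either side preserves $\N$, and so defines an endofunctor of $\DD$.

\begin{lem}
\label{one-sided}
If $K$ is admissible, then $\Hom(K,L)$ is the same in $\D/\N^l$, in $\D/\N^r$ and in $\DD$, for every kernel $L$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\D/\N^l$. The functor $-\star\sP_i$ and its map to the identity descend to this category by (\ref{ideals}). Let $f:K\to N$ be a morphism there, with $N\in\N_i^r$. By naturality, the composite $K\sP_i\to K\to N$ factors through $N\sP_i=0$. The first arrow is invertible, since its cone $K\sC_i$ lies in $K\star\N^l\subset\N^l$. So $f=0$. As $\DD$ is the quotient of $\D/\N^l$ by the thick subcategory generated by the $\N_i^r$, (V1) applies.
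\end{proof}

\begin{prop}
\label{associative}
The rule $Q(K)\cdot Q(L)=Q(K\star L)$, for admissible $K$ and $L$, defines an associative bifunctor on $\A$. Each $\Phi_\Omega^{\Omega'}$ induces an equivalence between the categories $\A$ of $\Omega$ and $\Omega'$ that respects the products.
\end{prop}

\begin{proof}
By (\ref{ideals}), $\star$ induces a bifunctor $\D/\N^l\times\D/\N^r\to\DD$. By Lemma \ref{one-sided}, it restricts to $\A\times\A\to\A$. If two of $K,L,M$ are fixed and admissible, then $(KL)M\simeq K(LM)$ is an isomorphism between functors of the third that preserve $\N$. It is therefore natural for the morphisms of $\DD$. Finally, $\Phi$ preserves $\star$ and the $\sP_i$, hence also $\N^l$, $\N^r$ and admissibility.
\end{proof}

Since an admissible kernel acts on all of $\DD$, the formula $Q(K)\cdot Q(L)\simeq Q(KL)$ for objects of $\A$ remains true when only one of the representatives $K$, $L$ is admissible.

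\begin{rem}
\label{comparison}
The product in \cite{Li} is written in terms of a left adjoint $Q_!$ of $Q$ and a tensor product on the localized categories. The latter does not exist in general. For the quiver $2\to1$ with $d=(0,1)$ and $\nu^1=\nu^2=(1,1)$, the constant sheaf lies in $\N_1$ by (F). The quotient is nonzero by Proposition \ref{flags}, so $\N$ is not a tensor ideal. We therefore read Li's product as $Q(Q_!K\star Q_!L)$, with the tensor product formed before localizing. This is what his formula gives when $Q$ is restriction to an open substack.

This product agrees with ours wherever it is defined. Indeed, a value $K'$ of $Q_!$ satisfies $\Hom(K',\N)=0$, so the map $K'\to K'\sC_i$ vanishes. When $i$ is a source, this map is the adjunction map for restriction to a closed substack, and hence $K'\sC_i=0$. Thus $K'\simeq K'\sP_i$ for all $i$, and $K'\star\N^l=0$. Symmetrically $\N^r\star K'=0$, so $K'$ is admissible. We do not claim that $Q_!$ exists, or that $\A=\DD$. Theorem \ref{all} needs neither.
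\end{rem}

\section{Defining relation}

\subsection{Generator}

Let $\dim V^1=\nu$. Using the stacks of injective and of surjective morphisms, define
\begin{align*}
\sE_i^{(n)}&=\langle X^1\hookrightarrow X^2\rangle[e], &\dim V^2&=\nu+ni, & e&=n\Big(d_i+\sum_{h\in\Omega,\,h'=i}\nu_{h''}-\nu_i-n\Big),\\
\sF_i^{(n)}&=\langle X^1\hookleftarrow X^2\rangle[f], &\dim V^2&=\nu-ni, & f&=n\Big(\nu_i-n-\sum_{h\in\Omega,\,h''=i}\nu_{h'}\Big),\\
\sS_i&=\langle X^1\twoheadleftarrow X^2\rangle, &\dim V^2&=\nu+i.
\end{align*}
We omit $n$ when it is $1$. Up to a shift, $\sF_i^{(n)}$ is the transpose of $\sE_i^{(n)}$. The kernel $\sS_i$ is auxiliary. The generators of \cite{Li} are
\[
\II_\mu=Q(\sI),\qquad\EE^{(n)}_{\mu,\mu-n\alpha_i}=Q(\sE_i^{(n)}),\qquad\FF^{(n)}_{\mu,\mu+n\alpha_i}=Q(\sF_i^{(n)}),
\]
where $\mu$ is the weight of $\nu$. They are zero if one of their weights is not attached to a dimension vector. We abbreviate them to $\II$, $\EE_i^{(n)}$ and $\FF_i^{(n)}$. By (\ref{cones}), the last two are also represented by
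\[
\hE_i^{(n)}=\sE_i^{(n)}\sP_i\qquad\text{and}\qquad\hF_i^{(n)}=\sP_i\sF_i^{(n)} .
\]

\begin{lem}
\label{generator-Fourier}
Each $\Phi$ preserves $\sE_i^{(n)}$ and $\sF_i^{(n)}$, and preserves $\sS_i$ up to a shift.
\end{lem}

\begin{proof}
It suffices to reverse one arrow $h$. Each stack parametrizes morphisms $\rho:X\to X'$ that are bijective away from $i$. Fix $\rho$ and all components other than those at $h$. The remaining equation $\rho_{h''}x_h=x'_h\rho_{h'}$ defines a subbundle $S$, and the same equation for $\bar h$ defines a subbundle $\bar S$ of the dual.

We claim that $\bar S=S^\perp$. The claim is symmetric in $h$ and $\bar h$, so we may assume $h''\neq i$. Then $S$ is the graph $x_h=\rho_{h''}^{-1}x'_h\rho_{h'}$, on which
\[
\mathrm{tr}(x'_hx'_{\bar h})-\mathrm{tr}(x_hx_{\bar h})=\mathrm{tr}\big(x'_h(x'_{\bar h}-\rho_{h'}x_{\bar h}\rho_{h''}^{-1})\big).
\]
This proves the claim. By (F), $\Phi$ takes each unshifted kernel to its counterpart shifted by $\mathrm{rk}\,\bar S-\mathrm{rk}\,S$. For injective $\rho$ this number is $-n\nu_{h''}$ if $h'=i$, is $n\nu_{h'}$ if $h''=i$, and is $0$ otherwise. Reversing $h$ changes both $e$ and $f$ by the same amount.
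\end{proof}

\begin{lem}
\label{identities}
The following hold in $\D$.
\begin{enumerate}
\item[(a)] $\sE_i\sE_i^{(n)}\simeq\bigoplus_{s=0}^n\sE_i^{(n+1)}[n-2s]$, and likewise for $\sF$.
\item[(b)] $\sE_i\sF_j\simeq\sF_j\sE_i$ for $i\neq j$.
\item[(c)] $\sE_i^{(n)}\sP_j\simeq\sP_j\sE_i^{(n)}\sP_j$ for all $i,j$.
\item[(d)] $\sP_j\sE_i\simeq\sP_j\sE_i\sP_j$ and $\sP_j\sS_i\simeq\sP_j\sS_i\sP_j$ for $i\neq j$.
\item[(e)] There is a distinguished triangle $\sE_i\sP_i\to\sP_i\sE_i\to\sP_i\sS_i[c]\to$, for some $c\in\mbb Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $X^1\subset X^3$ with quotient concentrated at $i$, every intermediate graded subspace is a subrepresentation, since $\Gamma$ has no loops. So the chains $X^1\subset X^2\subset X^3$ form a $\mbb P^n$-bundle over the pairs $X^1\subset X^3$. For both $\sE$ and $\sF$, the shifts of the two factors add up to $n$ more than the shift of the $(n+1)$st divided power.

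(b) Intersection and amalgamated sum are inverse isomorphisms between the stacks of diagrams $X^1\subset X^2\supset X^3$ and $X^1\supset X^4\subset X^3$. On both sides the shift is $e+f-\#\{h\in\Omega\mid h'=i,\,h''=j\}$, where $e$ and $f$ are the shifts of $\sE_i$ and $\sF_j$ at $\nu=\dim V^1$.

(c), (d) By Lemmas \ref{conjugation} and \ref{generator-Fourier}, we may take $j$ to be a source. A morphism $\rho:X\to X'$ satisfies $X'(j)\rho_j=(1\oplus\rho)X(j)$. So if $\rho_j$ and $X'(j)$ are injective, then so is $X(j)$. This gives (c) and the second half of (d). If $\rho$ is injective and $\rho_j$ is bijective, the converse holds too. This gives the first half of (d).

(e) Take $i$ to be a source. Then $\sP_i\sE_i$ comes from the stack of inclusions $\rho:X^1\hookrightarrow X^2$ with $X^1(i)$ injective. The open substack where $X^2(i)$ is injective gives $\sE_i\sP_i$. On its complement, $\ker X^2(i)$ is a line complementary to $V_i^1$. Projection along this line is a morphism $\sigma:X^2\twoheadrightarrow X^1$ with $\sigma\rho=1$. Conversely, let $\sigma:X^2\twoheadrightarrow X^1$ be given, with $X^1(i)$ injective. Then $\ker X^2(i)=\ker\sigma$, and every graded linear section of $\sigma$ is a morphism because no arrow ends at $i$. So the complement is a bundle of affine spaces over the stack that defines $\sP_i\sS_i$. The triangle is that of this open--closed decomposition.
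\end{proof}

Parts (a) and (c), and the transpose of (c), give
\begin{equation}
\label{divided}
\hE_i\hE_i^{(n)}\simeq\bigoplus_{s=0}^n\hE_i^{(n+1)}[n-2s],\qquad
\hF_i\hF_i^{(n)}\simeq\bigoplus_{s=0}^n\hF_i^{(n+1)}[n-2s].
\end{equation}

\begin{prop}
\label{admissible}
The kernels $\hE_i^{(n)}$ and $\hF_i^{(n)}$ are admissible.
\end{prop}

\begin{proof}
By transposition and (\ref{divided}), it suffices to treat $\hE_i=\sE_i\sP_i$. We use Lemma \ref{identities}.

Let $N\in\N_j^r$. Then $N\sE_i\in\N_j^r$ by (c), so $N\hE_i\in\N^r$ by (\ref{cones}).

Let $N\in\N_j^l$. If $j=i$, then $\hE_iN=0$. If $j\neq i$, then $\sE_iN$ and $\sS_iN$ lie in $\N_j^l$ by (d). By (\ref{cones}), $\sP_i\sE_iN$ and $\sP_i\sS_iN$ lie in $\N^l$. By (e), so does $\hE_iN$.
\end{proof}

So the generators lie in $\A$. A \emph{monomial} is a product of generators, and $\M_d\subset\A$ is the full subcategory of finite sums of shifts of monomials. Proposition \ref{associative} and Lemma \ref{generator-Fourier} now give Theorem \ref{all} (1) and (2).

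\subsection{Boundedness}
\label{bounded}

Suppose that $i$ is a source, and let $\check\fX$ be the stack obtained from $\fX$ by forgetting $V_i$ and $X(i)$. Then $W$ is a vector bundle on $\check\fX$ of rank
\[
\nu(i)=d_i+\sum_{h\in H,\ h'=i}\nu_{h''}=(\check\alpha_i,\mu)+2\nu_i ,
\]
and $\fU_i$ is the bundle of $\nu_i$-dimensional subspaces of $W$. The kernels $\hE_i^{(n)}$ and $\hF_i^{(n)}$ come from bundles of two-step flags in $W$. Up to a shift, left convolution with either of them therefore has the form
\begin{equation}
\label{pull-push}
K\mapsto\beta_!\,\pi_{1!}\,\pi_2^*\,\beta^*K,
\end{equation}
where $\beta$ denotes the open inclusions $\fU_i\times\fX\to\fX\times\fX$, and $\pi_1$, $\pi_2$ are Grassmannian bundles. This functor preserves boundedness, and so does $\Phi$. The kernel $\sI$ is bounded because the diagonal is representable. Hence $\M_d\subset\DD^b$.

Let $\LL_d$ be the split Grothendieck group of $\M_d$, with $v[K]=[K[1]]$. It is an $\mbb A$-algebra. By Lemma \ref{KS}, the split Grothendieck group of $\DD^b$ is free over $\mbb A$ on the indecomposables up to shift, and an object is determined by its class. So $\LL_d$ embeds in this group, and
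\begin{equation}
\label{cancel}
\text{$\LL_d$ is $\mbb A$-torsion free, and $[K]=[L]$ in $\LL_d$ implies $K\simeq L$.}
\end{equation}

\subsection{Defining relation}

The relations involving the idempotents $\II_\mu$ hold because $\sI$ is the unit. The divided power relations are (\ref{divided}). It remains to prove (\ref{U-comm}) and (\ref{U-Serre}).

\begin{lem}
\label{commutator}
We have $\EE_i\FF_j\simeq\FF_j\EE_i$ for $i\neq j$, and
\[
\EE_i\FF_i\oplus\bigoplus_{s=0}^{\nu_i-1}\II[\nu(i)-1-2s]\ \simeq\ \FF_i\EE_i\oplus\bigoplus_{s=0}^{\nu(i)-\nu_i-1}\II[\nu(i)-1-2s].
\]
In particular, {\rm (\ref{U-comm})} holds in $\LL_d$.
\end{lem}

\begin{proof}
Let $i\neq j$. Transposing Lemma \ref{identities} (c) and (d) gives $\sP_i\sF_j\simeq\sF_j\sP_i$. By (\ref{cones}) and Lemma \ref{identities} (b),
\[
\EE_i\FF_j\simeq Q(\sE_i\sP_i\sF_j)\simeq Q(\sE_i\sF_j)\simeq Q(\sF_j\sE_i)\simeq Q(\hF_j\hE_i)=\FF_j\EE_i .
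\]

For the second isomorphism, let $i$ be a source, and put $a=\nu_i$ and $w=\nu(i)$. If $a>w$, then $\fU_i$ is empty and both sides vanish. Otherwise let $\Gr$ be the Grassmannian of $a$-dimensional subspaces of $k^w$. Let $\Delta$ be the diagonal of $\Gr\times\Gr$, and $O$ the set of pairs $(A,A')$ with $\dim(A+A')=a+1$. Consider the smooth projective varieties
\[
Y_+=\{A\subset C\supset A'\mid\dim C=a+1\},\qquad Y_-=\{A\supset C\subset A'\mid\dim C=a-1\}.
\]
Their projections $\pi_\pm$ to $\Gr\times\Gr$ land in $O\cup\Delta$ and are isomorphisms over $O$. Over $\Delta$ the fibres are $\mbb P^{w-a-1}$ and $\mbb P^{a-1}$, with cohomology $H_+$ and $H_-$ say. The $\GL_w$-equivariant decomposition theorem gives
\[
\pi_{\pm!}\Q_l\simeq J\oplus(\Q_{l,\Delta}\otimes M_\pm),
\]
where $M_\pm$ are graded vector spaces and $J=\IC(O)[-\dim O]$, or $J=0$ if $O$ is empty. If $J_0$ is the stalk of $J$ on $\Delta$, then $H_\pm\simeq J_0\oplus M_\pm$. Hence $M_+\oplus H_-\simeq M_-\oplus H_+$, and
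\[
\pi_{+!}\Q_l\oplus(\Q_{l,\Delta}\otimes H_-)\simeq\pi_{-!}\Q_l\oplus(\Q_{l,\Delta}\otimes H_+).
\]
Pull this back to the associated bundle $\fU_i\times_{\check\fX}\fU_i$ of $W$, push it forward to $\fX\times\fX$, and shift by $w-1$. The complexes $\pi_{+!}\Q_l$, $\pi_{-!}\Q_l$ and $\Q_{l,\Delta}$ become $\hE_i\hF_i$, $\hF_i\hE_i$ and $\sI[w-1]$. This is the required isomorphism. In $\LL_d$ it reads $[\EE_i\FF_i]-[\FF_i\EE_i]=[[w-2a]]\,[\II]$, and $w-2a=(\check\alpha_i,\mu)$.
\end{proof}

\begin{lem}
\label{Serre}
For $i\neq j$ and $m=1-i\cdot j$, we have
\[
\bigoplus_{\substack{0\le s\le m\\ s\ \mathrm{even}}}\EE_i^{(m-s)}\EE_j\EE_i^{(s)}\ \simeq\ \bigoplus_{\substack{0\le s\le m\\ s\ \mathrm{odd}}}\EE_i^{(m-s)}\EE_j\EE_i^{(s)},
\]
and likewise for $\FF$.
\end{lem}

\begin{proof}
We adapt the argument of \cite[Appendix B]{KMPY96}. Let $E_i$ and $F_i$ act on $M=\mbb Q(v)\otimes_{\mbb A}\LL_d$ by left multiplication by $\EE_i$ and $\FF_i$. By (\ref{divided}) and (\ref{cancel}), it suffices to show that the operator $R=\sum_s(-1)^sE_i^{(m-s)}E_jE_i^{(s)}$ is zero.

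Give $[\II_\mu]M$ the weight $(\check\alpha_i,\mu)$. We have $\II_\mu=0$ unless $0\leq\nu_i\leq\nu(i)$, and $\nu(i)$ does not depend on $\nu_i$. So $E_i$ and $F_i$ are locally nilpotent. By Lemma \ref{commutator}, they make $M$ a direct sum of finite-dimensional simple $\mbf U_v(\mathfrak{sl}_2)$-modules.

On vectors of weight $t$, relation (\ref{U-comm}) gives $[E_i^{(s)},F_i]=[[t+s-1]]E_i^{(s-1)}$, with $E_i^{(-1)}=0$. Hence
\[
[E_i^{(m-s)}E_jE_i^{(s)},F_i]=[[t+s-1]]\,E_i^{(m-s)}E_jE_i^{(s-1)}+[[t+s]]\,E_i^{(m-s-1)}E_jE_i^{(s)} .
\]
The alternating sum telescopes, so $R$ commutes with $F_i$. If $z$ is a highest weight vector of weight $t$, then $F_i^{t+1}Rz=RF_i^{t+1}z=0$. But $Rz$ has weight $t+m+1$, and $F_i^{t+m+1}$ is injective on that weight space. So $Rz=0$. The vectors $F_i^sz$ span $M$, and thus $R=0$. For $\FF$, exchange $E$ with $F$ and negate the weights.
\end{proof}

This completes the proof of Theorem \ref{all} (3).

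\section{Algebra $\LL_d$}

The next two statements are Theorem \ref{all} (4) and (6).

\begin{thm}
There is a unique $\mbb A$-algebra homomorphism $\Psi_d:\UA\to\LL_d$ that takes $1_\mu$, $1_\mu E_i^{(n)}$ and $1_\mu F_i^{(n)}$ to the classes of $\II_\mu$, $\EE^{(n)}_{\mu,\mu-n\alpha_i}$ and $\FF^{(n)}_{\mu,\mu+n\alpha_i}$. It is surjective.
\end{thm}

\begin{proof}
Lemmas \ref{commutator} and \ref{Serre} give a homomorphism $\Ud\to\mbb Q(v)\otimes_{\mbb A}\LL_d$. By (\ref{divided}), it has the stated values on divided powers. By (\ref{cancel}), $\LL_d$ is an $\mbb A$-subalgebra of the target, and these values generate it.
\end{proof}

An object of $\DD^b$ is \emph{semisimple} if it is a finite sum of shifts of simple objects of the heart.

\begin{prop}
If $\II_\mu$ is semisimple, then so is every monomial whose right end has weight $\mu$.
\end{prop}

\begin{proof}
The simple summands of $\II_\mu$ are shifted images of constituents of $\sI$. Since $\sI$ is mixed, $\II_\mu$ is represented by a kernel of pure type. By (P), it suffices to show that left multiplication by $\EE_i^{(n)}$ or $\FF_i^{(n)}$ preserves the existence of such a representative, and we may take $i$ to be a source. If $K$ has pure type, then so has the complex $\pi_{1!}\pi_2^*\beta^*K$ in (\ref{pull-push}). Its intermediate extension has pure type, and is isomorphic to its extension by zero modulo $\N_i^l$.
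\end{proof}

\section{Relation with the work \cite{Zheng08}}

Let $\mathfrak B$ be a point or $\fX_0$. Then $\mathfrak B\times\fX_\nu$ is, respectively, Zheng's stack $[G_V\backslash\mbf E_\Omega(D,V)]$ or its $G_D$-equivariant version used in \cite{Li}. Kernels act on $\D'=\bigoplus_\nu\D^-(\mathfrak B\times\fX_\nu)$ by convolution on the right. Zheng localizes at the thick subcategory $\N'$ generated by the objects $M$ with $M\sP_j=0$ for some $j$. His functor $\mathfrak F_i^{(n)}$ is pull-push from $X$ to $X'$ along the stack of inclusions $X\subset X'$ of codimension $ni$, shifted by $e$. For a source $i$, his functor $\mathfrak E_i^{(n)}$ is pull-push from $X'$ to $X$ along the open part where $X'(i)$ is injective, shifted by $f$. See \cite[\S\S2.1, 2.3]{Zheng08}.

\begin{prop}
The rule $\Theta(K)=-\star K$ defines a functor from $\A$ to the endofunctors of $\D'/\N'$. It is compatible with Fourier--Deligne transforms, and
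\[
\Theta(K\cdot L)\simeq\Theta(L)\Theta(K),\quad\Theta(\II)\simeq\mathrm{Id},\quad\Theta(\EE_i^{(n)})\simeq\mathfrak F_i^{(n)},\quad\Theta(\FF_i^{(n)})\simeq\mathfrak E_i^{(n)} .
\]
\end{prop}

\begin{proof}
We have $\D'\star\N^r\subset\N'$. If $K$ is admissible and $M\sP_j=0$, then $MK\simeq M(\sC_jK)\in\N'$. So $\Theta(K)$ is defined. It is functorial for morphisms in $\D/\N^r$, which are the morphisms of $\A$ by Lemma \ref{one-sided}. The transform of $M$ is $M\sL$, and $(M\sL)(\sL^-K\sL)\simeq(MK)\sL$. The first two formulas express associativity and the unit. For the last two, base change gives $\mathfrak F_i^{(n)}=-\star\sE_i^{(n)}$ and $\mathfrak E_i^{(n)}=-\star\hF_i^{(n)}$, and $\hE_i^{(n)}\to\sE_i^{(n)}$ has its cone in $\N^r$.
\end{proof}

This is the first half of Theorem \ref{all} (5).

\section{BLM case}

From now on $\Gamma$ has type $\mbf A_N$ and $D=D_N$. By Theorem \ref{all} (2), we may take $\Omega$ to be $1\to2\to\cdots\to N$. Put $V_0=0$ and $V_{N+1}=D$, and write $X=(x_i:V_i\to V_{i+1})$, with $x_N=q_N$ and $x_0=0$. The double framed variety $\mbf E$ of pairs $(X,X')$ is a representation space of a quiver of type $\mbf A_{2N+1}$. By Gabriel's theorem, it has finitely many $\G$-orbits $O$, classified independently of the field. The stabilizers are connected, so the simple equivariant perverse sheaves are the $\IC(O)$.

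\subsection{Relation with \cite{BLM90}}

Let $\fU\subset\fX$ be the open substack where all $x_i$ are injective, and let $U\subset\mbf E$ be the preimage of $\fU\times\fU$. Taking the images of the $V_i$ in $D$ identifies $\fU$ with $[G_D\backslash\F_\nu]$, where $\F_\nu$ is the variety of flags $F_1\subset\cdots\subset F_N\subset D$ with $\dim F_i=\nu_i$.

\begin{lem}
\label{thick}
The objects of $\N^l$ vanish on $\fU\times\fX$, and those of $\N^r$ vanish on $\fX\times\fU$. A bounded kernel lies in $\N$ if and only if it vanishes on $U$.
\end{lem}

\begin{proof}
To make $i$ a source, we reverse only the arrow $i-1\to i$, if there is one. The corresponding $\Phi$ commutes with restriction to the open set where $x_i$ is injective. If $K\in\N_i^l$, then $\Phi(K)$ vanishes on this set, and hence so does $K$. This and its transpose prove the first statement and the ``only if'' part.

For the converse, it suffices to show that $\IC(O)\in\N$ for each orbit $O$ outside $U$. By symmetry, assume that some $x_i$ is not injective on $O$, and take $i$ minimal. Let $(X,X')\in O$ and $t\in\Hom(V_{i-1},\ker x_i)$. As $x_{i-1}$ is injective, $t=sx_{i-1}$ for some $s:V_i\to\ker x_i$. For all but finitely many $c\in k$, the map $1+cs$ lies in $\GL(V_i)$. It fixes $x_i$ and carries $x_{i-1}$ to $x_{i-1}+ct$. So adding $t$ to $x_{i-1}$ gives a point of $\overline O$.

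Let $O'$ be the set of all points obtained in this way, so that $O\subset O'\subset\overline O$. Over the locus where $x_i$ has the same rank as on $O$, the spaces $\Hom(V_{i-1},\ker x_i)$ form a subbundle $S$. The set $O'$ is the preimage of an orbit in the quotient by $S$, and so is locally closed. Let $K$ be the constant sheaf on $O'$, extended by zero. By (F), $\Phi(K)$ vanishes outside $S^\perp$. On $S^\perp$ the reversed arrow $V_i\to V_{i-1}$ kills $\ker x_i\neq0$, so $X(i)$ is not injective. Thus $K\in\N_i$, and its constituent $\IC(O)$ lies in $\N_i$ too.
\end{proof}

\begin{prop}
\label{flags}
We have $\DD^b\subset\A$, and restriction to $U$ is an equivalence
\[
\DD^b\simeq\bigoplus_{\nu,\nu'}\D^b_{G_D}(\F_\nu\times\F_{\nu'})
\]
that takes the product to the usual convolution $\circ$. It takes $\II$, $\EE_i^{(n)}$ and $\FF_i^{(n)}$ to
\begin{equation}
\label{BLM-generators}
\Q_{l,\{F=F'\}},\qquad\Q_{l,\{F\subset F'\}}[n(\nu_{i+1}-\nu_i-n)],\qquad\Q_{l,\{F\supset F'\}}[n(\nu_i-n-\nu_{i-1})],
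\end{equation}
where $\nu'$ is $\nu$, $\nu+ni$ and $\nu-ni$ respectively, $\nu_0=0$ and $\nu_{N+1}=\dim D$.
\end{prop}

\begin{proof}
Let $\beta:\fU\times\fU\to\fX\times\fX$ be the inclusion. By Lemma \ref{thick}, $\beta^*$ induces an equivalence with inverse $Q\beta_!$. By the same lemma, $\beta_!A\star\N^l=0=\N^r\star\beta_!A$, so every $\beta_!A$ is admissible. Base change gives $\beta_!A\star\beta_!B\simeq\beta_!(A\circ B)$. Finally, over $U$ a morphism $X\to X'$ exists exactly when $F\subset F'$, and it is then unique and injective. This gives (\ref{BLM-generators}).
\end{proof}

This completes the proof of Theorem \ref{all} (5).

The semisimple complexes on the varieties $\F_\nu\times\F_{\nu'}$ have the $q$-Schur algebra $\mbf S$ as their split Grothendieck ring. We quote the following result about it.

\begin{itemize}
\item[(S)] Sending $1_\mu$, $1_\mu E_i^{(n)}$, $1_\mu F_i^{(n)}$ to the classes of (\ref{BLM-generators}) defines a surjection $\phi:\UA\to\mbf S$ \cite{BLM90}. Up to powers of $v$, it maps $\{b\in\Bd\mid\phi(b)\neq0\}$ bijectively onto the classes of the simple perverse sheaves (\cite{SV00}; see also \cite[Theorem A]{W15}).
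\end{itemize}
The conventions of these sources differ from ours at most by the Chevalley involution, the bar involution, and a power of $v$ depending on $(\nu,\nu')$. Both involutions preserve $\Bd$. For the first, exchange the two tensor factors in the definition \cite[25.2.1]{Lusztig93}.

Let $\BB_d$ be the set of isomorphism classes of constituents, in $\DD^b$, of the objects of $\M_d$.

\begin{thm}
\label{canonical}
Every nonzero $\II_\mu$ is a shifted simple perverse sheaf, $\LL_d=\mbf S$, and $\BB_d$ consists of all simple perverse sheaves in $\DD^b$. Up to shifts, $\Psi_d$ maps the elements of $\Bd$ outside its kernel bijectively onto $\BB_d$.
\end{thm}

\begin{proof}
The diagonal of $\F_\nu\times\F_\nu$ is smooth, closed and connected, which gives the first claim. Proposition \ref{flags} identifies $\LL_d$ with a subalgebra of $\mbf S$, and $\Psi_d$ with $\phi$. The rest follows from (S).
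\end{proof}

This is Theorem \ref{all} (7).

\subsection{Singular support}

As in \cite{Li}, $\Sing(\IC(O))$ means the singular support \cite{KS90} of the intersection complex of the corresponding orbit over $\mbb C$. For a bounded kernel $K$, let $\Sing(K)$ be the union of these sets over its constituents.

A point of $T^*\mbf E$ consists of $(X,X')$ and maps $y_i:V_{i+1}\to V_i$ and $y_i':V'_{i+1}\to V'_i$. Give the trace pairing opposite signs on the two factors. The zero fibre $\Lambda$ of the moment map of $\G$ is then defined by
\[
y_ix_i=x_{i-1}y_{i-1},\qquad y'_ix'_i=x'_{i-1}y'_{i-1}\quad(1\le i\le N),\qquad x_Ny_N=x'_Ny'_N .
\]
Nakajima's stable locus $\Lambda^s\subset\Lambda$ is the open set where all the maps $(x_i,y_{i-1})$ and $(x'_i,y'_{i-1})$ are injective.

\begin{prop}
A bounded kernel $K$ lies in $\N$ if and only if $\Sing(K)\cap\Lambda^s=\emptyset$.
\end{prop}

\begin{proof}
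A point of $\Lambda$ is stable if and only if it lies over $U$ (compare \cite[\S7]{Nakajima94}). Indeed, points over $U$ are stable by definition. Conversely, take a stable point and suppose inductively that $x_{i-1}$ is injective. If $x_iz=0$, then $x_{i-1}y_{i-1}z=y_ix_iz=0$. So $y_{i-1}z=0$, and $z=0$ by stability. The same argument applies to $X'$.

The set $\Sing(\IC(O))$ lies in $\Lambda$ by equivariance, and it projects onto $\overline O$. So it meets $\Lambda^s$ if and only if $O\subset U$. Lemma \ref{thick} finishes the proof.
\end{proof}

Thus $\DD^b$ is the microlocalization of $\D^b$ along $\Lambda^s$, in the sense of \cite[6.1]{KS90}. By Theorem \ref{canonical}, $\BB_d$ is exactly its set of simple perverse sheaves. This is Theorem \ref{all} (8).

\end{document}
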